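\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\begin{document}
\title[Simultaneous pole placement]{Simultaneous Pole Placement:\\
The least order of a compensator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Vector bundle, linear system, simultaneous pole placement}
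\subjclass[2020]{Primary: 93B55; Secondary: 14H60, 93B27}

\begin{abstract}
We study the problem of placing the poles of $r$ general linear systems, with
$m$ inputs, $p$ outputs and total McMillan degree $n$, by a single dynamic
compensator. Over $\CC$ we determine, in all cases, the least order for which
almost all configurations of poles can be reached. Over $\RR$ we show that
every configuration can be reached when $r<m+p$, with order at most
$n/(m+p-r)$. This removes the restriction on the degrees from a theorem of
Ghosh and Wang. The bound on $r$ is best possible, and the bound on the order
is within $mp/(m+p-r)$ of the optimum.
\end{abstract}
\maketitle

\section{Introduction}

Let $\FF$ be $\RR$ or $\CC$. A {\it plant} with $m$ inputs and $p$ outputs is a
$p\times m$ matrix $G(z)$ of rational functions over $\FF$ which is
{\it proper}, that is, finite at $z=\infty$. We write $d_G$ for the monic least
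common denominator of all the minors of $G$. The degree of $d_G$ is the
{\it (McMillan) degree} of $G$. A {\it compensator of order} $q$ is a proper
$m\times p$ matrix $K(z)$ of degree $q$. The poles of the feedback loop formed
by $G$ and $K$ are the roots of the polynomial
$$
\chi(G,K):=d_G\,d_K\det(1-KG).
$$
Now let $G_1,\ldots,G_r$ be plants of degrees $n_1,\ldots,n_r$ and put
$n:=\sum n_i$. We call this $r$-tuple {\it $q$-assignable} if, for all monic
polynomials $\phi_i\in\FF[z]$ of degrees $n_i+q$, there is one compensator $K$
of order $q$ such that
$$
\chi(G_i,K)=c_i\phi_i\quad\mbox{with}\quad c_i\in\FF^*\qquad(1\le i\le r).
$$
For $\FF=\CC$, we call it {\it almost $q$-assignable} if this holds for all
$(\phi_1,\ldots,\phi_r)$ in a non-empty Zariski open set. The simultaneous pole
placement problem asks when a general $r$-tuple has these properties, and how
small $q$ can be. A count of parameters gives the necessary condition
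\begin{equation}\label{eqn:count}
n+rq\le(m+p)q+mp.
\end{equation}

For one complex plant, (\ref{eqn:count}) is also sufficient for almost
assignability. This is due to Hermann and Martin \cite{hm} for $q=0$ and to
Rosenthal \cite{r} in general. For one real plant, sufficient conditions were
found by Wang \cite{w} and by Rosenthal and Wang \cite{rw}. The study of
several plants began with the work of Saeks and Murray \cite{sm} and of
Vidyasagar and Viswanadham \cite{vv} on stabilisation. Ghosh and Byrnes
\cite{gb} treated general $r$-tuples with $r\le\max(m,p)$. The best result
known to us is that of Ghosh and Wang \cite{gw1,gw2}: a general $r$-tuple is
assignable if $r<m+p$ and the degrees $n_i$ are not too different. They also
give upper bounds for the order. In this paper we remove the hypothesis on the
degrees, and we find the least order exactly for almost assignability over
$\CC$, and up to a bounded error for assignability over either field.

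The two fields call for different methods. Over $\CC$ it suffices, as in
\cite{hm}, to find one point at which a differential is surjective. We find it
by letting the plants tend to zero at suitable rates. Over $\RR$ we use
{\it dependent compensators}, for which all the $\chi(G_i,K)$ vanish
identically. This idea comes from \cite{w,lk,rw}. Our contribution is a
construction of such compensators by means of vector bundles on $\PP^1$. It
treats the $m-1$ plants of smallest degree and the remaining plants in ways
which are dual to each other.

The paper is arranged as follows. Section 2 translates the problem into the
language of bundles, and section 3 gives the criteria for assignability which
we shall use. Section 4 deals with complex plants. There we prove

\smallskip
\noindent{\bf Theorem 4.2.} {\em Let $\FF=\CC$ and suppose that $r\le m+p$ or
$q=0$. Then a general $r$-tuple of plants of degrees $n_1,\ldots,n_r$ is almost
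$q$-assignable if and only if {\em(\ref{eqn:count})} holds. If all $n_i\ge1$,
the same is true for a general $r$-tuple of plants vanishing at $\infty$.}
\smallskip

This is enough to determine the least order for every $r$.

\smallskip
\noindent{\bf Corollary 4.3.} {\em Let $\FF=\CC$. If $r<m+p$, the least $q$ for
which a general $r$-tuple is almost $q$-assignable is
$$
\max\left\{0,\left\lceil\frac{n-mp}{m+p-r}\right\rceil\right\}.
$$
If $r\ge m+p$, the least such $q$ is $0$ when $n\le mp$, and there is no such
$q$ when $n>mp$.}
\smallskip

The proof applies also to decentralised compensators (Theorem \ref{th:dec}).
In section 5 we turn to the placement of all configurations of poles. The main
result is

\smallskip
\noindent{\bf Theorem 5.2.} {\em Let $\FF=\RR$ or $\CC$, let $r<m+p$ and let
$n_1,\ldots,n_r$ be arbitrary. There is an explicit integer $q_0$ with
$$
0\le q_0\le\frac n{m+p-r}
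$$
such that a general $r$-tuple of plants of these degrees is $q_0$-assignable.
If $r\le m+p-2$, then, for each $q\ge q_0$, a general $r$-tuple is
$q$-assignable.}
\smallskip

Together with (\ref{eqn:count}), this gives

\smallskip
\noindent{\bf Corollary 5.3.} {\em Let $\FF=\RR$ or $\CC$.
\begin{itemize}
\item[(i)] A general $r$-tuple is assignable with some order, whatever its
degrees, if and only if $r<m+p$.
\item[(ii)] In this case the least $q$ for which it is $q$-assignable satisfies
$$
\frac{n-mp}{m+p-r}\le q\le\frac n{m+p-r}.
$$
\end{itemize}}

We do not determine the least order in (ii) exactly in general. Section 6
contains cases in which our bounds do determine it, and an example concerning
the hypothesis of Theorem 4.2.

Throughout, $m$, $p$ and $r$ are positive integers and $N:=m+p$. A property
holds for a {\it general} point of an irreducible variety over $\FF$ if it
holds at all $\FF$-points of a non-empty Zariski open subset. Conditions on
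the fibres of bundles refer to all complex points of $\PP^1$.

\section{The set up}

Let $V=\FF^m\oplus\FF^p$ and write $V_\cO:=V\otimes\cO$ for the corresponding
trivial bundle on $\PP^1$. For $0<k<N$ and $d\ge0$, let $\cM(k,d)$ be the
variety of subbundles of $V_\cO$ of rank $k$ and degree $-d$. It is smooth and
irreducible of dimension $Nd+k(N-k)$, and its tangent space at $S$ is
$\Hom(S,V_\cO/S)$ (see \cite{s}).

Following Martin and Hermann \cite{mh}, we identify a rational matrix with its
graph. Plants of degree $d$ then form the open subset of $\cM(m,d)$ consisting
of those $P$ with $P_\infty\cap(0\oplus\FF^p)=0$. Compensators of order $q$
form the open subset of $\cM(p,q)$ consisting of those $S$ with
$S_\infty\cap(\FF^m\oplus0)=0$. We denote the graph of $G_i$ by $P_i$, and the
variety of all $r$-tuples of plants of degrees $n_1,\ldots,n_r$ by $\cP$.

For a compensator $K$ with graph $S$, we always write $Q:=V_\cO/S$. Up to a
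non-zero constant,
\begin{equation}\label{eqn:chi}
\chi(G_i,K)=\det(P_i\ra Q)\in H^0(\cO(n_i+q)).
\end{equation}
Indeed, over the affine line the two graphs are spanned by the columns of
$\binom{D}{G_iD}$ and $\binom{KD'}{D'}$, where $D$ and $D'$ are polynomial
matrices with determinants $d_{G_i}$ and $d_K$. For fixed plants we obtain a
rational map
$$
\Phi:\cM(p,q)\dashrightarrow\prod_{i=1}^r\PP H^0(\cO(n_i+q)),
$$
the {\it pole placement map}. Its target has dimension $n+rq$.

We write $P^\perp\subset V_\cO^*$ for the annihilator of a subbundle $P$. Thus
$P_i^\perp$ has rank $p$ and degree $-n_i$. A bundle $E\simeq\bigoplus\cO(e_i)$
is {\it balanced} if $|e_i-e_j|\le1$ for all $i,j$, or equivalently if
$\Ext^1(E,E)=0$. This is an open condition in families. There is exactly one
balanced bundle of each rank and degree, and every bundle of that rank and
degree deforms to it. We need two standard facts, which we state over $\CC$.

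\begin{lemma}\label{lem:inj}
Let $A$ and $B$ be bundles on $\PP^1$ with $\rk A<\rk B$. If a subspace of
$\Hom(A,B)$ generates $A^*\otimes B$, then its general element is injective on
every fibre.
\end{lemma}

\begin{proof}
At each point of $\PP^1$, the maps which are not injective have codimension at
least $2$.
\end{proof}

\begin{lemma}\label{lem:bal}
Let $E$ be a balanced bundle.
\begin{itemize}
\item[(a)] $\Ext^1(A,B)=0$ for every subbundle $A$ and every quotient bundle $B$
of $E$.
\item[(b)] Suppose that $k<\rk E$ and that $E(\nu_i)$ is globally generated for
$1\le i\le k$. Then a general map $\bigoplus_{i=1}^k\cO(-\nu_i)\ra E$ is
injective on every fibre and has balanced cokernel.
\end{itemize}
\end{lemma}

\begin{proof}
(a): On a curve, $\Ext^1(A,B)$ is a quotient of $\Ext^1(E,E)$.

(b): The conditions are open, so one example suffices. Suppose first that $k=1$
and twist so that $\nu_1=0$. By Lemma \ref{lem:inj}, $E$ has a nowhere vanishing
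section. Let $F$ be its cokernel. As the section varies we get a family of
bundles whose Kodaira--Spencer map is the composite
$$
H^0(E)\lra H^0(F)\lra\Ext^1(F,F).
$$
The first map is surjective since $H^1(\cO)=0$, and the second since
$\Ext^1(E,F)=0$. So the family is complete and its general member is balanced.

For $k>1$, let $\nu_1$ be the smallest of the $\nu_i$, and choose
$\cO(-\nu_1)\subset E$ with balanced quotient $F$. By induction $F$ has a
subbundle $\bigoplus_{i\ge2}\cO(-\nu_i)$ with balanced quotient. Its inverse
image in $E$ is isomorphic to $\bigoplus_{i\ge1}\cO(-\nu_i)$, because
$H^1(\cO(\nu_i-\nu_1))=0$.
\end{proof}

\section{The strategy}

In this section we reduce both kinds of assignability to the surjectivity of
linear maps. We first record the necessary condition.

\begin{lemma}\label{lem:nec}
If some $r$-tuple of plants is $q$-assignable or almost $q$-assignable, then
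{\em(\ref{eqn:count})} holds.
\end{lemma}

\begin{proof}
In either case the image of $\Phi$ is Zariski dense. Hence
$n+rq\le\dim\cM(p,q)=Nq+mp$.
\end{proof}

\begin{lemma}\label{lem:open}
Let $\FF=\CC$. Let $\cP'\subset\cP$ be an irreducible subvariety and let $\cK$
be a smooth variety parametrising compensators of order $q$. Suppose that, for
one $r$-tuple in $\cP'$, the map $\Phi|_\cK$ is defined and submersive at some
point. Then a general $r$-tuple in $\cP'$ is almost $q$-assignable by
compensators from $\cK$.
\end{lemma}

\begin{proof}
The points of $\cP'\times\cK$ at which $\Phi|_\cK$ is defined and submersive
form an open set, and its image in $\cP'$ is open. For an $r$-tuple in this
image, $\Phi|_\cK$ is dominant, so its image contains a non-empty open set.
\end{proof}

Over $\RR$, a submersive point shows only that some Euclidean open set of
polynomials is reached. The remedy is to work at a point where all the
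polynomials (\ref{eqn:chi}) vanish. The next lemma is the criterion of
\cite{w,lk,rw} in the form which we need.

\begin{lemma}\label{lem:dep}
Let $P_1,\ldots,P_r$ be plants and $S$ a compensator of order $q$, all defined
over $\FF$. Suppose that $\dim((P_i)_z\cap S_z)=1$ for all $i$ and $z$, so that
the kernel $L_i$ and cokernel $C_i$ of $P_i\ra Q$ are line bundles. If the
natural map
\begin{equation}\label{eqn:diff}
\Hom(S,Q)\lra\bigoplus_{i=1}^r\Hom(L_i,C_i)
\end{equation}
is surjective, then the $r$-tuple is $q$-assignable over $\FF$.
\end{lemma}

\begin{proof}
Let $\pi_i\in\bigwedge^mV\otimes H^0(\cO(n_i))$ be a Pl\"ucker vector of $P_i$.
For $S'$ near $S$, choose Pl\"ucker vectors
$\sigma(S')\in\bigwedge^pV\otimes H^0(\cO(q))$ depending regularly on $S'$. All
this can be done over $\FF$. The polynomials (\ref{eqn:chi}) are then given by
$\chi_i(S')=\pi_i\wedge\sigma(S')$, and $\chi_i(S)=0$.

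Take local frames $s_1,\ldots,s_p$ of $S$ and $v_1,\ldots,v_m$ of $P_i$ such
that $v_1=s_1$ spans $L_i$. In these frames, the derivative of $\chi_i$ in the
direction $\varphi\in\Hom(S,Q)$ is
$$
v_1\wedge\cdots\wedge v_m\wedge\varphi(s_1)\wedge s_2\wedge\cdots\wedge s_p,
$$
since every other term contains $s_1$ twice. The sections
$v_1,\ldots,v_m,s_2,\ldots,s_p$ form a frame of $P_i+S$. So $d\chi_i$ is the
$i$-th component of (\ref{eqn:diff}), followed by the map induced by an
isomorphism $L_i^*\otimes C_i\simeq\cO(n_i+q)$.

Thus $(\chi_1,\ldots,\chi_r)$ is submersive at $S$. By the implicit function
theorem, its values on compensators defined over $\FF$ cover a neighbourhood of
$0$. Given $\phi_1,\ldots,\phi_r$, this neighbourhood contains
$(c\phi_1,\ldots,c\phi_r)$ for small $c\ne0$.
\end{proof}

We can force $S$ to meet $P_i$ in two ways: by placing both inside a subbundle
of corank $1$, or by making $S$ contain a line subbundle of $P_i$. We use the
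first for
$$
b:=\min(r,m-1)
$$
of the plants and the second for the others.

\begin{lemma}\label{lem:flag}
Let $P_1,\ldots,P_r$ be plants, let
$$
0\lra W\lra V_\cO\stackrel{w}{\lra}\bigoplus_{j=1}^b\cO(\mu_j)\lra0
$$
be an exact sequence with $w=(w_1,\ldots,w_b)$, and let $S\subset W$ be a
compensator of order $q$. Suppose that
\begin{itemize}
\item[(A)] for $j\le b$, $w_j$ vanishes on $P_j$ and
$H^1(P_j^\perp(\mu_j))=0$;
\item[(B)] for $i>b$, $w|_{P_i}$ is surjective, and the direct sum of the
kernels $P_i\cap W$ maps isomorphically onto a subbundle $U$ of $W$;
\item[(C)] $W/U$ is balanced;
\item[(D)] $U\subset S$, and $(P_j)_z+S_z$ is a hyperplane for all $j\le b$ and
all $z$.
\end{itemize}
Then $\dim((P_i)_z\cap S_z)=1$ for all $i$ and $z$, and
{\em(\ref{eqn:diff})} is surjective.
\end{lemma}

\begin{proof}
Put $T:=W/S$, so that we have an exact sequence
\begin{equation}\label{eqn:TQ}
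0\lra T\lra Q\lra\bigoplus_{j=1}^b\cO(\mu_j)\lra0.
\end{equation}
For $j\le b$, the hyperplane in (D) is the kernel of $w_j(z)$. So
$(P_j)_z\cap S_z$ is a line and $C_j=\cO(\mu_j)$.

If there is an index $i>b$, then $b=m-1$ and $T$ is a line bundle. By (B),
$(P_i)_z\cap W_z$ is a line, and by (D) it lies in $S_z$. This proves the first
assertion and shows that $L_i=P_i\cap W$. Moreover $P_i+W=V_\cO$, so $T\ra C_i$
is surjective and hence an isomorphism.

By (C) and Lemma \ref{lem:bal}(a), we have $\Ext^1(S/U,T)=0$. Hence
\begin{equation}\label{eqn:s1}
\Hom(S,T)\lra\Hom(U,T)=\bigoplus_{i>b}\Hom(L_i,C_i)
\end{equation}
is surjective. Also $\Ext^1(U,T)=\bigoplus_{i>b}H^1(\cO(n_i+q))=0$, and so
$\Ext^1(S,T)=0$. It follows from (\ref{eqn:TQ}) that
\begin{equation}\label{eqn:s2}
\Hom(S,Q)\lra\bigoplus_{j\le b}\Hom(S,C_j)
\end{equation}
is surjective. Finally, for $j\le b$, the image of $P_j^\perp\ra S^*$ is
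$(S/L_j)^*$. So (A) gives $\Ext^1(S/L_j,C_j)=0$, and
\begin{equation}\label{eqn:s3}
\Hom(S,C_j)\lra\Hom(L_j,C_j)
\end{equation}
is surjective.

By (\ref{eqn:s2}) and (\ref{eqn:s3}), we can prescribe the first $b$ components
of (\ref{eqn:diff}). These components vanish on the subspace $\Hom(S,T)$, and by
(\ref{eqn:s1}) we can use this subspace to adjust the remaining ones.
\end{proof}

\section{The case $\FF=\CC$}

In this section we work with matrices. A sum $K_0+\sum_{j=1}^qR_j/(z-z_j)$, with
distinct $z_j$ and with all $R_j$ of rank $1$, has degree $q$ and
$d_K=\prod(z-z_j)$.

Let $\Lambda$ be a linear space of $m\times p$ matrices, and let
$\Gamma_1,\ldots,\Gamma_q\subset\Lambda$ be smooth irreducible locally closed
subvarieties consisting of matrices of rank $1$. Let $\cK$ be the variety of
data $(K_0,R_j,z_j)$ with $K_0\in\Lambda$, $R_j\in\Gamma_j$ and distinct
$z_j\in\CC$. It parametrises the compensators
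$$
K(z)=K_0+\sum_{j=1}^q\frac{R_j}{z-z_j}.
$$
A non-zero tangent vector to $\cK$ gives a non-zero rational matrix
\begin{equation}\label{eqn:dK}
\dot K(z)=\dot K_0+\sum_{j=1}^q\left(\frac{\dot R_j}{z-z_j}+
\frac{\dot z_jR_j}{(z-z_j)^2}\right).
\end{equation}

\begin{proposition}\label{prop:sub}
Suppose that $\dim\Gamma_j\ge r-1$ for all $j$ and that $n+rq\le\dim\cK$. Then
there exist plants $G_i$ of degrees $n_i$ such that $\Phi|_\cK$ is defined and
submersive at some point. We can take $G_i(\infty)=0$ whenever $n_i\ge1$.
\end{proposition}

\begin{proof}
Fix a point of $\cK$. We call functions on $\cK$ {\it independent} if their
differentials at this point are linearly independent. For $1\le i\le r$ and
$1\le k\le n_i$, we shall choose $p\times m$ matrices $A_{ik}$ of rank $1$ and
points $a_{ik}\in\CC$, distinct from each other and from the $z_j$.

{\it Step 1}. If $q=0$, put $I=\emptyset$ and $H_i^0=0$ for all $i$. If $q\ge1$,
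choose $p\times m$ matrices $B_2,\ldots,B_r$ of rank $1$ such that the linear
forms $R\mapsto\tr(RB_i)$ are linearly independent on each tangent space
$T_{R_j}\Gamma_j$. For each $j$ this is a non-empty open condition on an
irreducible variety, since matrices of rank $1$ span all matrices and
$\dim\Gamma_j\ge r-1$. The forms are then linearly independent on $\Lambda$ as
well. Let $I=\{i\ge2:n_i\ge1\}$. For $i\in I$, put $A_{i1}=B_i$ and choose
$a_{i1}$. Define
$$
H_1^0=0,\qquad H_i^0=\frac{B_i}{z-a_{i1}}\ \ (i\in I),\qquad
H_i^0=B_i\ \ (i\ge2,\ i\notin I).
$$
The $rq+|I|$ functions
$$
z_j,\qquad\tr(R_jB_i)\ \ (i\ge2),\qquad\tr(K(a_{i1})A_{i1})\ \ (i\in I)
$$
are independent. To see this, test a linear relation among their differentials
by varying first $K_0$, then the $R_j$ and then the $z_j$.

{\it Step 2}. Call the pairs $(i,k)$ not yet used {\it free}. We choose
$a_{ik}$ and $A_{ik}$ for the free pairs one at a time, each time adding
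$\tr(K(a_{ik})A_{ik})$ to our list of functions. Before each choice the list has
fewer than $n+rq\le\dim\cK$ members, so their differentials have a common
non-zero null vector. Let $\dot K$ be the corresponding matrix (\ref{eqn:dK}).
Choose a new point $a_{ik}$ with $\dot K(a_{ik})\ne0$, and then $A_{ik}$ with
$\tr(\dot K(a_{ik})A_{ik})\ne0$. The list remains independent.

{\it Step 3}. For $\eta\in\CC$, put
$$
H_i=H_i^0+\eta\sum_{k\,:\,(i,k)\ \mathrm{free}}\frac{A_{ik}}{z-a_{ik}}
$$
and consider the $n+rq$ functions
\begin{equation}\label{eqn:list}
z_j,\qquad\tr\big(R_j(H_i-H_1)(z_j)\big)\ \ (i\ge2),\qquad
\tr(K(a_{ik})A_{ik}).
\end{equation}
For $\eta=0$, a function of the second kind is $\tr(R_jB_i)$ times a
non-vanishing function of $z_j$. So the functions (\ref{eqn:list}) are
independent for $\eta=0$, and hence for some $\eta\ne0$, which we now fix. Then
$H_i$ has degree $n_i$, and its residue at $a_{ik}$ is $c_{ik}A_{ik}$ with
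$c_{ik}\in\{1,\eta\}$.

{\it Step 4}. We take $G_i=\varepsilon H_i$ with $\varepsilon$ small. The
expression
$$
d_{H_i}d_K\det(1-\varepsilon KH_i)
=d_{H_i}d_K\big(1-\varepsilon\tr(KH_i)\big)+O(\varepsilon^2)
$$
is a polynomial in $z$ of degree at most $n_i+q$, depending holomorphically on
$\varepsilon$ and $K$. It equals $\chi(G_i,K)$ for $\varepsilon\ne0$. For
$\varepsilon=0$ it has the $n_i+q$ simple roots $z_j$ and $a_{ik}$. The roots are
therefore holomorphic functions of $(\varepsilon,K)$ nearby, and their
derivatives in $\varepsilon$ at $0$ are the residues of $\tr(KH_i)$. So they have
the form
\begin{eqnarray*}
\zeta_{ij}&=&z_j+\varepsilon\tr(R_jH_i(z_j))+O(\varepsilon^2),\\
\alpha_{ik}&=&a_{ik}+\varepsilon c_{ik}\tr(K(a_{ik})A_{ik})+O(\varepsilon^2).
\end{eqnarray*}
The functions
$$
\zeta_{1j},\qquad\frac{\zeta_{ij}-\zeta_{1j}}\varepsilon\ \ (i\ge2),\qquad
\frac{\alpha_{ik}-a_{ik}}{\varepsilon c_{ik}}
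$$
extend holomorphically to $\varepsilon=0$, where they become (\ref{eqn:list}).
Hence the $\zeta_{ij}$ and $\alpha_{ik}$ are independent for small
$\varepsilon\ne0$. Since simple roots are local coordinates on the target of
$\Phi$, the result follows.
\end{proof}

\begin{theorem}\label{th:C}
Let $\FF=\CC$ and suppose that $r\le m+p$ or $q=0$. Then a general $r$-tuple of
plants of degrees $n_1,\ldots,n_r$ is almost $q$-assignable if and only if
{\em(\ref{eqn:count})} holds. If all $n_i\ge1$, the same is true for a general
$r$-tuple of plants vanishing at $\infty$.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{lem:nec}. For sufficiency, let $\Lambda$ consist of all
matrices and $\Gamma_j$ of all matrices of rank $1$. Then $\dim\Gamma_j=N-1$ and
$\dim\cK=Nq+mp$, so Proposition \ref{prop:sub} applies. Now use Lemma
\ref{lem:open}, with $\cP'$ either $\cP$ or the variety of $r$-tuples vanishing
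at $\infty$. The latter is irreducible, since $\cP$ is its product with an
affine space.
\end{proof}

\begin{cor}\label{cor:C}
Let $\FF=\CC$. If $r<m+p$, the least $q$ for which a general $r$-tuple is almost
$q$-assignable is
$$
\max\left\{0,\left\lceil\frac{n-mp}{m+p-r}\right\rceil\right\}.
$$
If $r\ge m+p$, the least such $q$ is $0$ when $n\le mp$, and there is no such $q$
when $n>mp$.
\end{cor}

\begin{proof}
Write (\ref{eqn:count}) as $n-mp\le(N-r)q$. For $r<N$, apply the theorem. For
$r\ge N$, the inequality implies $n\le mp$, and then the theorem applies with
$q=0$.
\end{proof}

Suppose now that the inputs and outputs are divided into $s$ channels, so that
$m=\sum m_c$ and $p=\sum p_c$ with $m_c,p_c\ge1$. A {\it decentralised}
compensator of orders $(q_1,\ldots,q_s)$ is a block diagonal compensator whose
$c$-th block has size $m_c\times p_c$ and degree $q_c$. For a single plant these
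were studied in \cite{rrw}.

\begin{theorem}\label{th:dec}
Let $\FF=\CC$ and $q=\sum q_c$. Suppose that $r\le m_c+p_c$ whenever $q_c>0$.
Then a general $r$-tuple is almost $q$-assignable by decentralised compensators
of orders $(q_1,\ldots,q_s)$ if and only if
$$
n+rq\le\sum_{c=1}^s\big((m_c+p_c)q_c+m_cp_c\big).
$$
\end{theorem}

\begin{proof}
The right-hand side is the dimension of the variety of such compensators, so
the condition is necessary. Conversely, let $\Lambda$ be the space of block
diagonal matrices, and let $q_c$ of the $\Gamma_j$ be the set of matrices of rank
$1$ supported in the $c$-th block. Then $\dim\cK$ is again the right-hand side,
and we apply Proposition \ref{prop:sub} and Lemma \ref{lem:open}.
\end{proof}

\section{The case $r<m+p$}

Now let $\FF$ be $\RR$ or $\CC$ and suppose $r<N$. We number the plants so that
\begin{equation}\label{eqn:order}
n_1\le n_2\le\cdots\le n_r.
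\end{equation}
With $b=\min(r,m-1)$ as before, put
$$
\mu_j:=\left\lfloor\frac{n_j}p\right\rfloor\ \ (j\le b),\qquad
\mu:=\sum_{j\le b}\mu_j,\qquad\nu_i:=n_i+\mu\ \ (i>b).
$$
In the situation of Lemma \ref{lem:flag}, we then have $\deg W=-\mu$ and
$P_i\cap W\simeq\cO(-\nu_i)$ for $i>b$. So $W/U$ is isomorphic to the balanced
bundle $E$ with
$$
\rk E=N-r,\qquad\deg E=\sum_{i>b}\nu_i-\mu.
$$

Note that $1\le m-b\le\rk E$. Let $T_0$ be the sum of $m-b$ summands of $E$ of
least degree, and define
$$
q_0:=\mu+\deg T_0.
$$
If $r\ge m-1$, then $T_0$ is a line bundle and
\begin{equation}\label{eqn:q0}
q_0=\mu+\left\lfloor\frac{\deg E}{N-r}\right\rfloor
=\left\lfloor\frac{p\mu+\sum_{i\ge m}n_i}{N-r}\right\rfloor.
\end{equation}
If $r<m-1$, then $\deg E=-\mu$ and
$$
q_0\le\mu-\frac{(m-r)\mu}{N-r}=\frac{p\mu}{N-r}.
$$
Since $p\mu\le\sum_{j\le b}n_j$, we have in both cases
\begin{equation}\label{eqn:bound}
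q_0\le\frac n{N-r}.
\end{equation}

Fix $q$ with $q=q_0$ if $r=N-1$, and $q\ge q_0$ if $r\le N-2$. Let $T$ be
obtained from $T_0$ by raising the degree of one summand by $q-q_0$. Then $T$ is
a quotient of $E$. This is clear for $q=q_0$. Otherwise $\rk T_0<\rk E$. If
$\cO(t)$ is the chosen summand and $\cO(t')$ is a summand of $E$ outside $T_0$,
then $t'\le t+1$, so $\cO(t)\oplus\cO(t')$ maps onto $\cO(t+q-q_0)$.

We now define varieties
$$
Z_2\lra Z_1\lra Z_0\subset\cP
$$
over $\FF$, which parametrise the data of Lemma \ref{lem:flag}.
\begin{itemize}
\item $Z_0$ is the open set on which $H^1(P_j^\perp(\mu_j))=0$ for all $j\le b$.
\item The spaces $\bigoplus_{j\le b}H^0(P_j^\perp(\mu_j))$ form a vector bundle
over $Z_0$. A point of this bundle gives a map
$w:V_\cO\ra\bigoplus\cO(\mu_j)$ satisfying (A). Let $Z_1$ be the open set on
which $w$ is surjective and (B) and (C) hold.
\item On $Z_1$ we have $W/U\simeq E$, so the spaces $\Hom(W/U,T)$ form a vector
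bundle. Let $Z_2$ be the open set of surjections for which $S:=\ker(W\ra T)$ is
a compensator and satisfies (D).
\end{itemize}
Here $S$ has rank $p$ and degree $-\mu-\deg T=-q$.

\begin{proposition}\label{prop:ne}
$Z_2$ is non-empty.
\end{proposition}

\begin{proof}
We may work over $\CC$. We reverse the order of the construction, choosing $W$,
$U$ and $S$ first and the plants last.

Lemma \ref{lem:bal}(b), applied to $V_\cO^*$, gives a surjection
$w:V_\cO\ra\bigoplus_{j\le b}\cO(\mu_j)$ with balanced kernel $W$. If $r=b$, put
$U=0$. If $r>b$, then $\rk W=p+1>r-b$. The bundles $W(\nu_i)$ are balanced of
non-negative degree, and hence globally generated. By Lemma \ref{lem:bal}(b), a
general map $\bigoplus_{i>b}\cO(-\nu_i)\ra W$ defines a subbundle
$U=\bigoplus_{i>b}L_i$ such that $W/U$ and all the $W/L_i$ are balanced. In
either case $W/U\simeq E$. Choose a surjection $W/U\ra T$ and let $S$ be the
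kernel of $W\ra T$.

Let $i>b$. The bundle $W/L_i$ is balanced of rank $p$ and degree $n_i$. By
(\ref{eqn:order}), its summands have degree at least
$\lfloor n_i/p\rfloor\ge\mu_j$ for all $j\le b$. Hence the sequence
$$
0\lra W/L_i\lra V_\cO/L_i\lra\bigoplus_{j\le b}\cO(\mu_j)\lra0
$$
splits. Let $P_i\subset V_\cO$ be the inverse image of a complement to $W/L_i$.
It has rank $b+1=m$ and degree $\mu-\nu_i=-n_i$, and $w|_{P_i}$ is surjective
with kernel $L_i$. So (B) and (C) hold.

Let $j\le b$. Write $n_j=p\mu_j+\rho$ with $0\le\rho\le p-1$, and put
$$
F_j:=\cO(-\mu_j)^{p-1-\rho}\oplus\cO(-\mu_j-1)^\rho.
$$
The bundle $F_j^*\otimes V_\cO^*$ is globally generated and maps onto
$F_j^*\otimes S^*$. By Lemma \ref{lem:inj}, there is a map $F_j\ra V_\cO^*$ whose
composite with $V_\cO^*\ra S^*$ is injective on every fibre. Since $w_j$ is
nowhere zero and vanishes on $S$, this map and $w_j$ embed
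$\cO(-\mu_j)\oplus F_j$ as a subbundle of $V_\cO^*$. It has rank $p$ and degree
$-n_j$, and we define $P_j$ to be its annihilator. Then
$$
P_j^\perp(\mu_j)\simeq\cO^{p-\rho}\oplus\cO(-1)^\rho,
$$
so (A) holds. Moreover $(P_j^\perp)_z\cap S_z^\perp$ is spanned by $w_j(z)$ for
every $z$, so (D) holds.

Conditions (A)--(D) are invariant under $GL(V)$. After applying a general
element of this group, the $P_i$ and $S$ satisfy the conditions at $\infty$ which
make them plants and a compensator. We then have a point of $Z_2$.
\end{proof}

\begin{theorem}\label{th:R}
Let $\FF=\RR$ or $\CC$, let $r<m+p$ and let $n_1,\ldots,n_r$ be arbitrary. The
integer $q_0$ defined above satisfies
$$
0\le q_0\le\frac n{m+p-r},
$$
and a general $r$-tuple of plants of these degrees is $q_0$-assignable. If
$r\le m+p-2$, then, for each $q\ge q_0$, a general $r$-tuple is $q$-assignable.
\end{theorem}

\begin{proof}
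The upper bound is (\ref{eqn:bound}). The lower bound holds because, by
Proposition \ref{prop:ne}, $V_\cO$ has a subbundle of degree $-q_0$.

Each of the maps $Z_2\ra Z_1\ra Z_0$ is the restriction of a vector bundle
projection to an open set, and is therefore open. By Proposition \ref{prop:ne},
the image of $Z_2$ is a non-empty open subset of $\cP$. Let
$(P_1,\ldots,P_r)$ be any $\FF$-point of it.

The points $w$ over $(P_1,\ldots,P_r)$ which lie in the image of $Z_2$ form a
non-empty Zariski open subset of a vector space defined over $\FF$. Since $\FF$ is
infinite, one of them is defined over $\FF$. For the same reason, the fibre of
$Z_2$ over this $w$ has an $\FF$-point. This gives a compensator $S$ of order $q$,
defined over $\FF$, which satisfies the hypotheses of Lemma \ref{lem:flag}. The
result now follows from Lemma \ref{lem:dep}.
\end{proof}

\begin{cor}\label{cor:R}
Let $\FF=\RR$ or $\CC$.
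\begin{itemize}
\item[(i)] A general $r$-tuple is assignable with some order, whatever its
degrees, if and only if $r<m+p$.
\item[(ii)] In this case the least $q$ for which it is $q$-assignable satisfies
$$
\frac{n-mp}{m+p-r}\le q\le\frac n{m+p-r}.
$$
\end{itemize}
\end{cor}

\begin{proof}
If $r\ge N$ and $n>mp$, then (\ref{eqn:count}) fails for every $q$. The rest
follows from Theorem \ref{th:R} and Lemma \ref{lem:nec}.
\end{proof}

\begin{rem}
{\em Transposing all matrices interchanges $m$ and $p$ and preserves
$\chi(G,K)$. So we may use whichever of the two resulting values of $q_0$ is
smaller. In either case, the dependent compensator is found by solving linear
equations.}
\end{rem}

\begin{rem}
{\em Theorem \ref{th:R} concerns general proper plants. Unlike Theorem
\ref{th:C}, it makes no assertion about $r$-tuples which vanish at $\infty$.}
\end{rem}

\section{Examples}

We begin with degrees which are far apart. Let $m=p=2$ and $r=3$, so that
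$\max(m,p)<r<m+p$, and take $(n_1,n_2,n_3)=(1,1,d)$ with $d\ge2$. Then $\mu=0$
and (\ref{eqn:q0}) gives $q_0=d+1$. So a general real triple is
$(d+1)$-assignable. By Corollary \ref{cor:C}, the least order for almost
assignability of a general complex triple is $d-2$.

In some cases the upper and lower bounds agree.

\begin{proposition}
Let $m=p=3$ and $r=2$. Suppose that $n_j=3\mu_j+2$ for $j=1,2$, where
$\mu=\mu_1+\mu_2\equiv1$ or $2\bmod4$. Then the least $q$ for which a general
pair of real plants is $q$-assignable is $\lfloor3\mu/4\rfloor$.
\end{proposition}

\begin{proof}
By (\ref{eqn:q0}), $q_0=\lfloor3\mu/4\rfloor$. Since $n=3\mu+4$, the inequality
(\ref{eqn:count}) reads $q\ge(3\mu-5)/4$. For the stated values of $\mu$, this is
equivalent to $q\ge q_0$.
\end{proof}

Finally, the hypothesis that $r\le m+p$ or $q=0$ cannot be omitted from the last
assertion of Theorem \ref{th:C}.

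\begin{proposition}
Let $\FF=\CC$, $r>m+p$ and $q\ge1$. Then no $r$-tuple of plants of degree $1$
vanishing at $\infty$ is almost $q$-assignable.
\end{proposition}

\begin{proof}
We have $G_i=B_i/(z-a_i)$ with $B_i$ of rank $1$, so
$$
\chi(G_i,K)=(z-a_i)d_K-\tr(d_KKB_i),
$$
which is monic of degree $q+1$. Let $Y\subset\CC^r$ be the closure of the set of
points $(\tr(RB_i))_{1\le i\le r}$ with $R$ of rank $1$. Then
$\dim Y\le N-1\le r-2$. A general compensator has a simple pole $z_1$ with
residue of rank $1$, and the values of the $\chi(G_i,K)$ at $z_1$ form a point of
$Y$.

On the other hand, for fixed $z$, the monic $r$-tuples with
$(\phi_1(z),\ldots,\phi_r(z))\in Y$ have codimension at least $2$. So a general
monic $r$-tuple satisfies this condition for no $z\in\CC$, and $\Phi$ is not
dominant.
\end{proof}

This applies, for instance, to $m=p=5$, $r=11$ and $q=1$, although
(\ref{eqn:count}) then reads $22\le35$.

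\end{document}
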